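# Approximate twistors, mass and angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäckdahl and Valiente Kroon used approximate solutions of the twistor equation to define an invariant $I=J+I'$ of asymptotically Schwarzschildean vacuum data, which vanishes exactly when the mass $m$ does. We sharpen this to inequalities between the invariant and the ADM charges. Under the dominant energy condition, with no assumption on symmetry, topology or slicing, we prove $m\bar J\ge 2\pi(|S|^2+|C|^2)$. Here $S$ is the angular momentum, $C$ is the mass dipole and $\bar J$ is the average of $J$ over the asymptotic spinor. The constant is optimal even in vacuum, and the inequality is strict when $S\neq0$. We also bound the mass from above by the invariant and a curvature integral, and we characterise Minkowski data by $J$ alone.

## 1 Introduction

Witten's spinorial argument [19] bounds the linear momentum of an isolated system by its energy. There is no such bound for the angular momentum $S$ or the mass dipole $C$. Huang, Schoen and Wang [11] showed that both can be prescribed freely for vacuum data of given energy-momentum. A general lower bound for the mass in terms of $S$ must therefore involve a further quantity. For matter in flat space with speeds at most one, the moment of inertia serves: $|S|^2+|C|^2\le m\int r^2\mu$.

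Bäckdahl and Valiente Kroon [1] studied the linearly growing spinor $\kappa_A$ that minimises the squared $L^2$ norm $J$ of $\nabla_{(AB}\kappa_{C)}$. They added the squared norm $I'$ of $\Psi_{ABCD}\kappa^D$ and proved that $I=J+I'$ vanishes only for Minkowski data. They also proved that $m\ge0$ and, for data on $\mathbb R^3$, that $m=0$ implies $I=0$. Their results do not compare the sizes of $I$ and $m$.

The aim of this article is to make that comparison. We show that $J/2\pi$ behaves as a moment of inertia for matter and gravitational field together. It depends on the choice of origin through an exact parallel axis theorem, and its average $\bar J$ over the asymptotic spinor satisfies

$$m\,\bar J\ \ge\ 2\pi\left(|S|^2+|C|^2\right).$$

The constant $2\pi$ cannot be increased. In the other direction, vacuum data satisfy

$$4\pi m\ \le\ I'+2\sqrt{J\,I''},$$

where $I''$ is the integral $I'$ with a Witten spinor in place of $\kappa_A$. Finally, $I'$ is not needed to recognise Minkowski data: it is enough that $J$ vanish for two different origins.

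Several ingredients are known. Szabados [17] extended the mass formula of [1] to data with matter. The first order system solved by $\kappa_A$ goes back to Shaw [16]. Wieland [18] showed, under parity conditions, that the Nester–Witten integral of its solutions gives the Poincaré charges at spatial infinity. Proposition 2 below is a version of that formula, proved here under the decay conditions of [1] and for several ends. To our knowledge, the inequalities, their optimality and the characterisation by two origins are new.

Earlier bounds on the ADM angular momentum assume axial symmetry [10] or a modified energy condition [20]. With a negative cosmological constant, bounds follow from the positivity of a Hermitian form on Killing spinors [9], and our argument is modelled on that idea. Kopiński, Soria and Valiente Kroon [12, 13] used approximate twistors to bound the mass by quasilocal quantities of a trapped boundary. The estimates of Bray and Finster [8] bound curvature by mass, which is the direction opposite to our upper bound.

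### Outline of the article

Section 2 collects the spinor identities. Section 3 constructs approximate twistors for data with matter. Section 4 determines how the invariant depends on the asymptotic data and characterises Minkowski data. Section 5 proves the two bounds on the mass, and Section 6 proves that the constant $2\pi$ is optimal.

### General notation and conventions

The triple $(\mathcal S,h,K)$ is a smooth initial data set on a connected oriented 3-manifold without boundary. We take $h$ positive definite, with Levi-Civita connection $D$ and scalar curvature $R$. The constraints are

$$R+(\operatorname{tr}K)^2-|K|^2=16\pi\mu,\qquad \operatorname{div}(K-(\operatorname{tr}K)h)=8\pi\mathbf j.$$

The dominant energy condition $\mu\ge|\mathbf j|$ is assumed throughout.

Indices refer to an oriented orthonormal frame, or to Cartesian coordinates in Euclidean expressions. Repeated indices are summed. The $L^2$ norm is $\|\cdot\|$. The weighted spaces $H^s_\beta$ are those of [3]. Thus $H^0_{-3/2}=L^2$, and $f\in H^\infty_\beta$ implies $\partial^lf=o(r^{\beta-l})$.

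## 2 Space spinors: general theory

### 2.1 Basic definitions

Fix a spin structure. Spinors are sections of a rank two Hermitian bundle, and $\langle\cdot,\cdot\rangle$ is antilinear in its first argument. The Pauli matrices are Hermitian and satisfy $\sigma_i\sigma_j=\delta_{ij}+\mathrm i\epsilon_{ijk}\sigma_k$. We write $\sigma(X)=X_i\sigma_i$.

Hermitian conjugation is the map $\hat\phi=(-\bar\phi_2,\bar\phi_1)$. It commutes with $D$, and

$$\hat{\hat\phi}=-\phi,\qquad \widehat{\sigma_i\phi}=-\sigma_i\hat\phi,\qquad \langle\hat\phi,\hat\chi\rangle=\langle\chi,\phi\rangle,\qquad\langle\hat\phi,\phi\rangle=0 .$$

The Sen connections, their Dirac operators and the spatial twistor operator are

$$\nabla^\pm_i=D_i\pm\tfrac12K_{ij}\sigma_j,\qquad \mathcal D^\pm=\sigma_i\nabla^\pm_i,\qquad T_i=\nabla_i^+-\tfrac13\sigma_i\mathcal D^+ .$$

The field $T\kappa$ is the orthogonal projection of $\nabla^+\kappa$ away from fields of the form $\sigma_i\xi$. In index notation it is $\nabla_{(AB}\kappa_{C)}$. The definitions give $\widehat{\nabla^\pm\phi}=\nabla^\mp\hat\phi$ and

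$$D_i\langle\phi,\chi\rangle=\langle\nabla^+_i\phi,\chi\rangle+\langle\phi,\nabla^-_i\chi\rangle,\qquad \nabla_i^\pm(\sigma_j\phi)=\sigma_j\nabla_i^\mp\phi\pm K_{ij}\phi, \tag{1}$$

$$D_i\langle\phi,\sigma_i\chi\rangle=\langle\mathcal D^+\phi,\chi\rangle+\langle\phi,\mathcal D^-\chi\rangle. \tag{2}$$

### 2.2 Commutators

Put $F^\pm_k=\epsilon_{kij}\nabla_i^\pm\nabla_j^\pm$. Where the data are vacuum, the Gauss–Codazzi equations give

$$F_k^\pm=-\tfrac{\mathrm i}2(E\pm \mathrm iB)_{kl}\,\sigma_l. \tag{3}$$

Here $E=\mathrm{Ric}+(\operatorname{tr}K)K-K^2$ and $B_{kl}=\epsilon_{kij}D_iK_{jl}$ are the electric and magnetic parts of the Weyl tensor. Both are symmetric and trace-free.

Suppose that $\xi=\frac13\mathcal D^+\kappa$ satisfies $\mathcal D^-\xi=0$. Apply $\epsilon_{kij}\nabla^+_i$ to $\nabla_j^+\kappa=T_j\kappa+\sigma_j\xi$. Using (1) and $\epsilon_{kij}\sigma_j=\mathrm i(\delta_{ki}-\sigma_k\sigma_i)$, we obtain

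$$F^+_k\kappa=\epsilon_{kij}\nabla_i^+T_j\kappa+\mathrm i\nabla_k^-\xi . \tag{4}$$

### 2.3 The Witten identity

Let $\rho=4\pi(\mu+\sigma(\mathbf j))$, which is a non-negative Hermitian endomorphism. Let

$$W_i(\phi,\chi)=\langle\phi,(\delta_{ij}-\sigma_i\sigma_j)\nabla_j^+\chi\rangle=\langle\phi,T_i\chi-\tfrac23\sigma_i\mathcal D^+\chi\rangle .$$

Witten's identity [19, 15] reads

$$D_iW_i(\phi,\chi)=\langle\nabla_i^+\phi,\nabla_i^+\chi\rangle-\langle\mathcal D^+\phi,\mathcal D^+\chi\rangle+\langle\phi,\rho\chi\rangle. \tag{5}$$

Define the non-negative Hermitian form

$$Q(\phi,\chi)=\tfrac12\int_{\mathcal S}e(\phi,\chi)\,\mathrm dV,\qquad e(\phi,\chi)=\langle T_i\phi,T_i\chi\rangle+\langle\phi,\rho\chi\rangle .$$

Since $|T\phi|^2=|\nabla^+\phi|^2-\frac13|\mathcal D^+\phi|^2$, equations (5) and (2) give

$$e(\phi,\chi)=\tfrac23\langle\mathcal D^+\phi,\mathcal D^+\chi\rangle+D_iW_i(\phi,\chi)=-\tfrac23\langle\phi,\mathcal D^-\mathcal D^+\chi\rangle+D_i\langle\phi,T_i\chi\rangle. \tag{6}$$

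The Euler–Lagrange equation of $Q$ is therefore $\mathcal D^-\mathcal D^+\kappa=0$. In vacuum this is the approximate twistor equation of [1].

## 3 The approximate twistor equation in asymptotically Euclidean manifolds

### 3.1 Asymptotic flatness assumptions

We assume that $\mathcal S$ is the union of a compact set and $N\ge1$ ends. On each end there are oriented coordinates $x_i$, with $r=|x|$, in which

$$h=u^4\delta+\gamma,\qquad u=1+\frac m{2r},\qquad \gamma\in H^\infty_{-3/2},\qquad K\in H^\infty_{-5/2},\qquad \int r^2\mu\,\mathrm dV<\infty . \tag{7}$$

For vacuum data these are the conditions of [1]. The constant $m$ is the ADM mass of the end, and the linear momentum is zero. The mass dipole and the angular momentum of the end are [6]

$$C_l=\frac1{16\pi}\lim_{r\to\infty}\oint\big[x_l(\partial_j\gamma_{ij}-\partial_i\gamma_{jj})\nu_i-\gamma_{il}\nu_i+\gamma_{ii}\nu_l\big],\qquad S=\frac1{8\pi}\lim_{r\to\infty}\oint x\times K\nu .$$

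The integrals are over coordinate spheres with outward normal $\nu$. The part $u^4\delta$ of the metric does not contribute to $C$, by parity. The existence of the limits is part of Proposition 2.

On each end we trivialise the spinor bundle by a lift of the coframe $\theta_i=(h^{1/2})_{ij}\mathrm dx_j$. To first order about flat data,

$$\theta_i=\mathrm dx_i+\tfrac12\gamma_{ij}\mathrm dx_j,\qquad \nabla^+=\mathrm d+A_{il}\sigma_l\,\mathrm dx_i,\qquad A_{il}=\tfrac12K_{il}-\tfrac{\mathrm i}4\epsilon_{lpq}\partial_p\gamma_{iq}. \tag{8}$$

For constant $v\in\mathbb C^2$, conformal covariance gives the following identities in the metric $u^4\delta$:

$$D_i\big(u\,\sigma(x)v\big)=\sigma_i\,u^{-2}v,\qquad \sigma_iD_i(u^{-2}v)=0. \tag{9}$$

### 3.2 Fredholm properties

The next lemma is standard; see [15, 3].

**Lemma 1.** *For $-2<\beta<0$ and $s\ge 0$, the operators $\mathcal D^\pm:H^{s+1}_\beta\to H^s_{\beta-1}$ are isomorphisms.*

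*Proof.* By conjugation it suffices to treat $\mathcal D^+$. The interval $(-2,0)$ contains no exceptional weight of the flat Dirac operator. So the operator is Fredholm there, and its kernel does not depend on $\beta$ [3].

Take $\beta=-1/2$. By (5), an element $\chi$ of the kernel satisfies $\nabla^+\chi=0$, so $|\mathrm d|\chi|^2|\le|K||\chi|^2$. As $|K|$ is integrable along rays, a non-zero such $\chi$ cannot decay. The kernel is thus trivial. By (2), the cokernel is the kernel of $\mathcal D^-$ at weight $-2-\beta$, which is trivial too. ∎

### 3.3 Existence of approximate twistors

Let $v=(v_\alpha)$ and $w=(w_\alpha)$ belong to $(\mathbb C^2)^N$, with one component for each end. Let $\mathring\kappa$ be a smooth spinor which, far out on each end, equals

$$\mathring\kappa=u\,\sigma(x)v+u^{-2}w .$$

We omit the label of the end where no confusion can arise. By (7) and (9),

$$T\mathring\kappa\in H^\infty_{-3/2},\qquad \mathcal D^+\mathring\kappa-3u^{-2}v\in H^\infty_{-3/2},\qquad \mathcal D^\pm(u^{-2}v)\in H^\infty_{-5/2}. \tag{10}$$

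In particular $Q(\mathring\kappa,\mathring\kappa)$ is finite.

**Proposition 1.** *There is a unique solution $\kappa=\kappa_{v,w}\in\mathring\kappa+H^\infty_{-1/2}$ of $\mathcal D^-\mathcal D^+\kappa=0$. It depends linearly on $(v,w)$, and*

$$\xi:=\tfrac13\mathcal D^+\kappa\in u^{-2}v+H^\infty_{-3/2}.$$

*Moreover $Q(\chi,\kappa)=0$ for all $\chi\in H^1_{-1/2}$, so $\kappa$ minimises $Q$ on $\mathring\kappa+H^1_{-1/2}$.*

*Proof.* By (10) and Lemma 1 with $\beta=-3/2$, there is $\xi\in u^{-2}v+H^\infty_{-3/2}$ with $\mathcal D^-\xi=0$. Then $3\xi-\mathcal D^+\mathring\kappa\in H^\infty_{-3/2}$. Lemma 1 with $\beta=-1/2$ now gives $\kappa$ with $\mathcal D^+\kappa=3\xi$. The same two applications of the lemma give uniqueness, and hence linearity.

By (6), $Q(\chi,\kappa)=0$ for compactly supported $\chi$. This extends to $H^1_{-1/2}$ by density, since $r|K|$ and $r^2\mu$ are bounded. ∎

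We write $\psi_w=\kappa_{0,w}$. This is the Witten spinor with limit $w$, and it satisfies $\mathcal D^+\psi_w=0$. By uniqueness, $\hat\xi=\psi_{\hat v}$. It follows that $\psi_w\in u^{-2}w+H^\infty_{-3/2}$ for every $w$.

## 4 The geometric invariant

Define

$$J(v,w)=Q(\kappa_{v,w},\kappa_{v,w}),\qquad J(v)=J(v,0),\qquad M(v)=\sum_\alpha m_\alpha|v_\alpha|^2 .$$

**Remark.** For vacuum data and unit spinors $v_\alpha$, the number $J(v)$ is the functional $J$ of [1]. The spinor used there has length asymptotic to $r/\sqrt2$ rather than $r$, and the factor $\frac12$ in $Q$ compensates for this.

### 4.1 An expression for the mass

On each end, $W_\nu(\psi_w,\psi_w)=\langle\psi_w,\nabla^+_\nu\psi_w\rangle=m|w|^2r^{-2}+o(r^{-5/2})$. Integrating (6) gives the formula of [1, 17]:

$$Q(\psi_w,\psi_w)=2\pi M(w). \tag{11}$$

### 4.2 An expression for the angular momentum and mass dipole

For $v\in\mathbb C^2$ let $a(v)\in\mathbb C^3$ have components $a_i=\langle\hat v,\sigma_iv\rangle$.

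**Proposition 2.** *The limits $C_\alpha$ and $S_\alpha$ exist on every end, and*

$$Q(\psi_{\hat v},\kappa_{v,0})=2\pi\sum_\alpha a(v_\alpha)\cdot(C_\alpha-\mathrm iS_\alpha). \tag{12}$$

*Proof.* Write $\psi=\psi_{\hat v}=\hat\xi=u^{-2}\hat v+\chi$, with $\chi\in H^\infty_{-3/2}$. Then $\xi=u^{-2}v-\hat\chi$. Below, $\oint$ includes a sum over the ends. By Proposition 1 and (6),

$$2Q(\psi,\kappa_{v,0})=2Q(\psi,\mathring\kappa)=\lim_{r\to\infty}\oint W_\nu(\psi,\mathring\kappa).$$

We first eliminate $\chi$. By (2), the field $\langle\psi,\sigma_i\xi\rangle$ is divergence-free, so its total flux is zero. Since $-\langle\hat v,\sigma_i\hat\chi\rangle=\langle\chi,\sigma_iv\rangle$ and $|\chi|^2=o(r^{-3})$, this says

$$\oint u^{-4}\langle\hat v,\sigma_\nu v\rangle+2\oint u^{-2}\langle\chi,\sigma_\nu v\rangle=o(1).$$

By (10), $W_\nu(\chi,\mathring\kappa)=-2u^{-2}\langle\chi,\sigma_\nu v\rangle+o(r^{-3})$. Hence

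$$2Q(\psi,\kappa_{v,0})=\lim_{r\to\infty}\oint\Big[W_\nu\big(u^{-2}\hat v,\,u\sigma(x)v\big)+u^{-4}\langle\hat v,\sigma_\nu v\rangle\Big]. \tag{13}$$

The integrand is now explicit. For $\gamma=K=0$, equation (9) shows that it equals $-u^{-4}a\cdot\nu$, whose integral is zero. Terms quadratic in $(\gamma,K)$, and linear terms with an extra factor $m/r$, are $o(r^{-5/2})$ and disappear in the limit. So we need only the terms linear in $(\gamma,K)$ at $u=1$, and we may use (8).

As a 2-form, the flux of $W(\phi,\phi')$ is $-\mathrm i\langle\sigma_k\phi,\nabla^+\phi'\rangle\wedge\theta_k$. The part of (13) that does not contain $A$ is therefore

$$\epsilon_{nlk}a_n\left(\tfrac12\theta_l\wedge\theta_k-\mathrm dx_l\wedge\theta_k\right)=\tfrac12\epsilon_{nlk}a_n\big[(\theta_l-\mathrm dx_l)\wedge(\theta_k-\mathrm dx_k)-\mathrm dx_l\wedge \mathrm dx_k\big].$$

This has no term linear in $\gamma$.

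For the remaining part we use

$$(\delta_{ij}-\sigma_i\sigma_j)A_{jl}\sigma_l=-\mathrm i\epsilon_{ijl}A_{jl}+A_{ji}\sigma_j-A_{jj}\sigma_i .$$

We also have $\langle\hat v,\sigma(x)v\rangle=a\cdot x$ and $\langle\hat v,\sigma_j\sigma(x)v\rangle=\mathrm iY_j$, where $Y=x\times a$ is orthogonal to $\nu$. So this part equals

$$\tfrac14(a\cdot x)(\partial_j\gamma_{ij}-\partial_i\gamma_{jj})\nu_i+\tfrac14\nu_i\epsilon_{ipq}Y_j\partial_p\gamma_{jq}-\tfrac{\mathrm i}2\,a\cdot(x\times K\nu).$$

The curl of $\gamma_{jq}Y_j$ has zero flux through a sphere. Under the integral, the middle term may thus be replaced by

$$-\tfrac14\nu_i\epsilon_{ipq}\gamma_{jq}\,\partial_pY_j=-\tfrac14\big(\gamma_{il}\nu_ia_l-\gamma_{ii}\,a\cdot\nu\big).$$

The result is $4\pi\,a\cdot(C-\mathrm iS)$, with $C$ and $S$ evaluated at radius $r$. The vectors $a(v)$ span $\mathbb C^3$. Taking $v$ non-zero on one end only, we see that the limits exist, and (12) follows. ∎

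### 4.3 Dependence on the origin

From now on we single out one end, with charges $m$, $C$ and $S$. We identify $\mathbb C^2$ with the data that vanish on the other ends. For a unit spinor $v\in\mathbb C^2$ put

$$\bar J=\tfrac12\big(J(v)+J(\hat v)\big).$$

This is half the trace of a Hermitian form. It is independent of $v$ and equals the mean of $J$ over unit spinors.

**Theorem 1.** *There is $\zeta\in\mathbb C$ such that, for all $v,w\in\mathbb C^2$,*

$$J(v,w)=J(v)+4\pi\operatorname{Re}\langle w,\Lambda v\rangle+2\pi m|w|^2,\qquad \Lambda=\zeta+\sigma(C-\mathrm iS). \tag{14}$$

*If the origin of the coordinates is moved to $b\in\mathbb R^3$, then $\bar J$ becomes*

$$\bar J_b=\bar J-4\pi\,b\cdot C+2\pi m|b|^2 . \tag{15}$$

*Proof.* Define the matrix $\Lambda$ by $Q(\psi_w,\kappa_{v,0})=2\pi\langle w,\Lambda v\rangle$. The expansion in (14) then follows from linearity and (11). By (12), the matrix $\Lambda-\sigma(C-\mathrm iS)$ maps every $v$ to a vector orthogonal to $\hat v$, that is, to a multiple of $v$. It is therefore a scalar.

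The spinor $(1+m/2|x-b|)\,\sigma(x-b)v$ differs from $u\sigma(x)v-u^{-2}\sigma(b)v$ by an element of $H^\infty_{-1/2}$. Moving the origin thus replaces $J(v)$ by

$$J_b(v)=J(v,-\sigma(b)v).$$

Averaging (14) over $v$ gives (15). ∎

**Remark.** Equation (15) is the parallel axis theorem. If $m>0$, the centre of mass $C/m$ is the unique origin that minimises $\bar J_b$.

### 4.4 A characterisation of Minkowski data

**Theorem 2.** *Let $v\in\mathbb C^2$ be a unit spinor. For all $b,b'\in\mathbb R^3$,*

$$J_b(v)+J_{-b}(v)-2J(v)=4\pi m|b|^2,\qquad \sqrt{2\pi m}\,|b-b'|\le\sqrt{J_b(v)}+\sqrt{J_{b'}(v)} . \tag{16}$$

*The data are Minkowski data if and only if $J_b(v)=0$ for two distinct origins $b$. For time-symmetric vacuum data with one end, one origin suffices.*

*Proof.* The identity follows from (14). The spinors that define $J_b$ and $J_{b'}$ differ by $\psi_w$ with $|w|=|b-b'|$. The inequality is then (11) combined with the triangle inequality for $\sqrt Q$.

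If $J_b=J_{b'}=0$ with $b\ne b'$, then $m=0$. By the rigidity part of the positive mass theorem [5], the data are then induced on a Cauchy surface of Minkowski spacetime. Conversely, Minkowski data are vacuum data on $\mathbb R^3$ with $m=0$. For these, $J=0$ in any chart satisfying (7), by [1, §8.3].

For the last claim we adapt an argument familiar from the theory of twistor spinors with zeros [14]. Let $K=0$ and $J(v)=0$. By (3) and (4),

$$D_i\kappa=\sigma_i\xi,\qquad D_i\xi=-\tfrac12E_{il}\sigma_l\kappa .$$

Hence $\operatorname{Im}\langle\kappa,\xi\rangle$ is constant, and the asymptotics show that it is zero. Put $f=|\kappa|^2$. Expanding $\xi$ in the basis $\kappa,\hat\kappa$ gives $|Df|^2=4f|\xi|^2$, while $\Delta f=6|\xi|^2$. So $f^{-1/2}$ is harmonic where $\kappa\neq0$.

At a zero $p$ of $\kappa$ we have $\xi(p)\ne0$, since otherwise the linear system above forces $\kappa\equiv0$. Thus the zeros are isolated, and $f^{-1/2}\sim|\xi(p)|^{-1}\operatorname{dist}(p,\cdot)^{-1}$ near each of them. At infinity $f^{-1/2}\sim r^{-1}$. Comparing fluxes gives

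$$\sum_p|\xi(p)|^{-1}=1.$$

But $\Delta|\xi|^2=2|D\xi|^2$ and $|\xi|\to1$. By the maximum principle, either $|\xi|<1$ everywhere, which the flux identity excludes, or $D\xi=0$. In the latter case $m=0$ by (11). ∎

## 5 Connection to the mass

### 5.1 A lower bound for the mass

**Theorem 3.** *Let $(\mathcal S,h,K)$ satisfy (7) and the dominant energy condition.*

*(i) For every $v\in(\mathbb C^2)^N$,*

$$M(v)\,J(v)\ \ge\ 2\pi\Big|\sum_\alpha a(v_\alpha)\cdot(C_\alpha-\mathrm iS_\alpha)\Big|^2 .$$

*In particular, let $v\in\mathbb C^2$ be a unit spinor with direction $n_i=\langle v,\sigma_iv\rangle$, and let $S_\perp$ be the part of $S$ orthogonal to $n$. Then*

$$m\,J(v)\ \ge\ 2\pi\,|S_\perp+n\times C|^2 . \tag{17}$$

*(ii) On each end,*

$$m\,\bar J\ \ge\ 2\pi\left(|S|^2+|C|^2+|\zeta|^2\right). \tag{18}$$

*(iii) If $S\neq0$, then (18) is strict.*

*Proof.* Part (i) is the Cauchy–Schwarz inequality for $Q$ applied to (12), together with (11). To obtain (17), rotate so that $v=(1,0)$. Then $n=(0,0,1)$, $a=(1,\mathrm i,0)$ and $a\cdot(C-\mathrm iS)=(C_1+S_2)+\mathrm i(C_2-S_1)$.

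For (ii), recall that (14) is non-negative for every $w$. If $m=0$, this forces $\Lambda=0$ and (18) is trivial. If $m>0$, choose $w=-\Lambda v/m$. Then

$$m\,J(v)=2\pi|\Lambda v|^2+m\,J(v,-\Lambda v/m). \tag{19}$$

Averaging over an orthonormal basis gives (18), because $\frac12\operatorname{tr}\Lambda^*\Lambda=|\zeta|^2+|C|^2+|S|^2$.

For (iii), suppose that $S\ne0$, so that $m>0$, and that equality holds. By (19), the spinors $\kappa_{v,-\Lambda v/m}$ satisfy $T\kappa=0$ and $\rho\kappa=0$ for all $v$. Let $v$ run through the standard basis, and regard $\kappa$ and $\xi$ as $2\times2$ matrices on the chosen end. Then

$$\kappa=\sigma(x)+O(1),\qquad \xi=1+O(r^{-1}).$$

For large $r$ the matrix $\kappa$ is invertible, so the data are vacuum there.

With $\Psi=E+\mathrm iB$, equations (3) and (4) give $\nabla^-_j\xi=-\frac12\Psi_{jl}\sigma_l\kappa$. Apply $\epsilon_{kij}\nabla_i^-$ to this equation. Using (1), (3) and $\epsilon_{kij}\Psi_{jl}\sigma_l\sigma_i=\mathrm i\Psi_{kl}\sigma_l$, we find

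$$2B_{kl}\sigma_l\,\xi=\epsilon_{kij}\big(D_i\Psi_{jl}\,\sigma_l-K_{il}\Psi_{jl}\big)\kappa .$$

Multiplying on the right by $\kappa^{-1}$ and taking the trace gives

$$2B_{kl}\big(x_lr^{-2}+O(r^{-2})\big)=-\epsilon_{kij}K_{il}\Psi_{jl}.$$

Now contract with $\nu_k$. We have $\Psi_{jl}=mr^{-3}(\delta_{jl}-3\nu_j\nu_l)+o(r^{-7/2})$, and the leading term drops out of the contraction. Since $B=o(r^{-7/2})$, we conclude that $B(\nu,\nu)=o(r^{-9/2})$.

The Euclidean curl $B^0_{kl}=\epsilon_{kij}\partial_iK_{jl}$ differs from $B$ by $o(r^{-9/2})$. It satisfies $B^0_{kl}x_l=(\operatorname{curl}Kx)_k$. Integrating by parts on the sphere,

$$\oint x\times K\nu=\oint x\,\big(\nu\cdot\operatorname{curl}Kx\big)=\oint r\,B^0(\nu,\nu)\,x=o(r^{-1/2}).$$

So $S=0$, a contradiction. ∎

**Remark.** As $J$ is a minimum, every trial spinor turns (18) into an explicit inequality. For example, let $h=U^4\delta$ on $\mathbb R^3$, and let $\mathring K$ be the trace-free part of $K$. The trial spinor $U\sigma(x)v$ gives

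$$|S|^2+|C|^2\ \le\ \frac{m\bar J}{2\pi}\ \le\ m\int\Big(\mu+\frac{|\mathring K|^2}{16\pi}\Big)U^2r^2\,\mathrm dV .$$

### 5.2 An upper bound for the mass

For vacuum data and $\kappa=\kappa_{v,w}$, put

$$I'=\|F^+\kappa\|^2,\qquad I''=2\|F^+\hat\xi\|^2 .$$

In the normalisation of [1], these are the squared $L^2$ norms of $\Psi_{ABCD}\kappa^D$ and $\Psi_{ABCD}\hat\xi^D$. Both are finite, since $F^+=O(r^{-3})$.

**Theorem 4.** *For vacuum data satisfying (7), and all $v,w\in(\mathbb C^2)^N$,*

$$4\pi M(v)\ \le\ I'+2\sqrt{J(v,w)\,I''}. \tag{20}$$

*Equality holds whenever $J(v,w)=0$.*

*Proof.* Write $M=M(v)$ and $J=J(v,w)$. By (11), $\|\nabla^-\xi\|^2=\|\nabla^+\hat\xi\|^2=4\pi M$. Pair (4) with $\nabla_k^-\xi$ and integrate by parts using (1). The boundary integrand is $o(r^{-7/2})$, so

$$4\pi\mathrm i\,M=\int\langle\nabla_k^-\xi,F_k^+\kappa\rangle\,\mathrm dV-\int\langle F_j^-\xi,T_j\kappa\rangle\,\mathrm dV .$$

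We have $\|T\kappa\|^2=2J$ and $\|F^-\xi\|^2=I''/2$. Therefore

$$4\pi M\le\sqrt{4\pi M\,I'}+\sqrt{J\,I''}\le2\pi M+\tfrac12I'+\sqrt{J\,I''},$$

which is (20). If $J=0$, then (4) reads $F^+\kappa=\mathrm i\nabla^-\xi$, and so $I'=4\pi M$. ∎

**Remark.** On a maximal slice $|\xi|^2$ is subharmonic. If all $|v_\alpha|\le1$, it follows that $|\xi|\le1$. By (3), $I''$ is then at most the Bel–Robinson energy $\int(|E|^2+|B|^2)\,\mathrm dV$.

### 5.3 An example

Let $\mathcal S$ be the quotient of the time-symmetric Schwarzschild slice $(\mathbb R^3\setminus\{0\},u^4\delta)$ by the map $x\mapsto-m^2x/4r^2$. It has one end and is conformal to the round $\mathbb{RP}^3$ with a point removed. For either spin structure, the Killing spinors of $S^3$ with one of the two Killing constants descend to $\mathbb{RP}^3$ [2]. After conformal rescaling they become

$$\kappa=u\left(\sigma(x)\pm\tfrac{\mathrm i}2m\right)v,\qquad T\kappa=0 .$$

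So $J(v,\pm\frac{\mathrm i}2mv)=0$. By (14), $\zeta=\mp\frac{\mathrm i}2m^2$ and $\bar J=\frac\pi2m^3$. Thus (18) and (20) are both attained by data with $m>0$.

## 6 Optimality of the constant

**Theorem 5.** *For every $\delta>0$ there are maximal vacuum data on $\mathbb R^3$ that satisfy (7), with $C=0$, $S_3\neq0$ and*

$$m\,\bar J\le(1+\delta)\,2\pi S_3^2 .$$

*Consequently, the constant $2\pi$ is optimal in both (17) and (18), even in vacuum.*

*Proof.* The data consist of two weak gravitational wave packets of high frequency, moving in opposite directions. We call a field even or odd according to the parity of its Cartesian components under $x\mapsto-x$. Let $\eta=x_1\partial_2-x_2\partial_1$, and let $\delta$ be small.

*Step 1: the wave packets.* Put $P_{ij}=\delta_{ij}\Delta-\partial_i\partial_j$. For any symmetric tensor $f$, the tensor

$$G_{ij}=\left(P_{ip}P_{jq}-\tfrac12P_{ij}P_{pq}\right)f_{pq}$$

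is trace-free and divergence-free on Euclidean space. Take $f=\lambda^{-5}\varphi(x)\cos(\lambda x_2)\,t$. Here $t_{13}=t_{31}=1$, the other components of $t$ vanish, and $\varphi\not\equiv0$ is a smooth even function supported within distance $\delta$ of the points $(\pm1,0,0)$. As $\lambda\to\infty$,

$$G=O(\lambda^{-1}),\qquad \partial_iG=-\delta_{i2}\,\varphi\sin(\lambda x_2)\,t+O(\lambda^{-1}),\qquad \mathcal L_\eta G=-x_1\varphi\sin(\lambda x_2)\,t+O(\lambda^{-1}).$$

Fix $\lambda$ large and multiply $G$ by a constant. We obtain an even tensor, supported in $r\le1+\delta$, with

$$\|\mathcal L_\eta G\|=1,\qquad \|\partial G\|\le1+2\delta,\qquad \|G\|\le\delta . \tag{21}$$

The tensor $k=\frac12\mathcal L_\eta G$ is also even, trace-free and divergence-free.

*Step 2: the constraints.* We use the conformal method [4]. Let $\tilde h_{ij}=\delta_{ij}+\varepsilon G_{ij}$. From now on, $O(\varepsilon^l)$ refers to $\varepsilon\to0$ with $G$ fixed.

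The flat vector Laplacian $H^{s+2}_{-3/2}\to H^s_{-7/2}$ is injective, and its cokernel consists of the constant vectors. It is therefore invertible on odd fields, and so is the vector Laplacian of $\tilde h$ for small $\varepsilon$. Removing from $k$ its $\tilde h$-trace and its longitudinal part, we get an even tensor $\tilde k$ that is transverse and trace-free for $\tilde h$. It satisfies $\tilde k-k=O(\varepsilon)$ in $H^s_{-5/2}$.

Since $G$ is transverse and trace-free, $\tilde R=O(\varepsilon^2)$. The second variation of the total scalar curvature gives

$$\int\tilde R\,\mathrm d\tilde V=-\tfrac14\varepsilon^2\|\partial G\|^2+O(\varepsilon^3).$$

By the implicit function theorem, the equation

$$8\tilde\Delta U-\tilde RU+\varepsilon^2|\tilde k|^2U^{-7}=0$$

has a smooth even solution with $U-1=O(\varepsilon^2)$ in $H^s_{-1/2}$. Outside a compact set $\Delta U\in H^\infty_{-5}$, so $U\in1+m/2r+H^\infty_{-3/2}$ for some constant $m$.

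Hence $h=U^4\tilde h$ and $K=\varepsilon U^{-2}\tilde k$ are maximal vacuum data that satisfy (7). They are even, so $C=0$.

*Step 3: the charges.* Integrating the equation for $U$ gives

$$m=\frac{\varepsilon^2}{16\pi}\left(\|k\|^2+\tfrac14\|\partial G\|^2\right)+O(\varepsilon^3).$$

Integrating the $\tilde h$-divergence of $\tilde k(\eta,\cdot)$ gives

$$S_3=\frac{\varepsilon}{16\pi}\int\langle\tilde k,\mathcal L_\eta\tilde h\rangle\,\mathrm d\tilde V=\frac{\varepsilon^2}{32\pi}+O(\varepsilon^3).$$

Let $A$ be defined by (8), with $(\gamma,K)$ replaced by $(G,k)$. Since $G$ is divergence-free, its curl has norm $\|\partial G\|$. So by (21),

$$\|A\|^2=\tfrac14\|k\|^2+\tfrac1{16}\|\partial G\|^2\le\tfrac18(1+2\delta)^2,\qquad m=\frac{\varepsilon^2}{4\pi}\|A\|^2+O(\varepsilon^3).$$

*Step 4: the invariant.* Use the trial spinor $\phi=U\sigma(x)v$, which lies in $\mathring\kappa+H^1_{-1/2}$. Let $\tilde T$ be the twistor operator of the pair $(\tilde h,\varepsilon U^{-4}\tilde k)$. Conformal covariance gives $T\phi=U^{-1}\tilde T(\sigma(x)v)$.

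By (8), the Sen derivative of $\sigma(x)v$ for this pair is

$$\sigma_iv+\varepsilon\left(A_{il}\sigma_l\sigma(x)v-\tfrac12G_{il}\sigma_lv\right),$$

up to an error that is $O(\varepsilon^2)$ in $L^2$. The projection defining $\tilde T$ removes $\sigma_iv$ and does not increase the norm of the rest. Summing over an orthonormal basis of spinors $v$, and using the minimising property of $J$, we get

$$\bar J\le\frac{\varepsilon^2}2\left(\|rA\|+\tfrac12\|G\|\right)^2+O(\varepsilon^3).$$

On the support of $A$ we have $r\le1+\delta$. So for some absolute constant $c$ and all sufficiently small $\varepsilon$,

$$\bar J\le(1+c\delta)\frac{\varepsilon^2}{16},\qquad m\le(1+c\delta)\frac{\varepsilon^2}{32\pi},\qquad S_3\ge(1-\delta)\frac{\varepsilon^2}{32\pi}.$$

After renaming $\delta$, this is the stated inequality. It shows that the constant in (18) is optimal.

Finally, choose $v$ with $n$ orthogonal to the $x_3$-axis. By (17), $mJ(\hat v)\ge2\pi S_3^2$. Hence

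$$mJ(v)=2m\bar J-mJ(\hat v)\le(1+2\delta)\,2\pi|S_\perp|^2,$$

so the constant in (17) is optimal too. ∎

## 7 Conclusions

The functional $J$ and the ADM mass are the diagonal entries of one non-negative Hermitian form, and the off-diagonal entries contain $C-\mathrm iS$. For vacuum data with one end, Theorems 3 and 4 turn the equivalence of $I=0$ and $m=0$ into the two-sided estimate

$$\frac{2\pi\,|S_\perp+n\times C|^2}{J}\ \le\ m\ \le\ \frac{I'+2\sqrt{J\,I''}}{4\pi},$$

where the left inequality applies when $J>0$. The lower bound also holds with matter, and its constant is optimal.

Two questions remain open. Like [1], we have worked with asymptotically Schwarzschildean data, so data with non-zero linear momentum are not covered. We also do not know whether, when $K\neq0$, the vanishing of $\bar J$ for a single origin forces $m=0$.
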